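\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\lam}{\lambda}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\inte}{int}

\begin{document}

\begin{center}
{\bf\Large A Short Proof of the Global Dynamic\\[1ex]
Bifurcation Theorem for Evolution Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
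\end{center}

{\footnotesize
\noindent{\bf Abstract.} We give a short proof of the global dynamic bifurcation theorem of Li and Wang for the equation $u_t+Au=f_\lam(u)$, where $A$ is a sectorial operator with compact resolvent. The theorem is a Rabinowitz-type alternative for the branch of compact invariant sets that avoid the trivial solution, and it allows any nonzero crossing number. We keep its hypotheses and its conclusion. If the alternative failed, the branch would lie in a family of invariant sets of zero Conley index, and the attractor-repeller exact sequence would give the trivial solution the same index on both sides of the bifurcation value. The proof needs no invariant manifolds, no reduction or duality theorem for the index, and no local bifurcation theorem.

\medskip
\noindent{\bf 2020 MSC:} 35B32, 37B30, 37L10.
}

\section{Introduction}

When an equilibrium of an evolution equation changes its stability type, new invariant sets usually appear near it. Global bifurcation theory asks how far they can be followed. For branches of equilibria the classical answer is the alternative of Rabinowitz \cite{Rab}, which requires an odd number of eigenvalues to cross zero. Branches of periodic orbits were treated by Alexander and Yorke \cite{AY}. For an arbitrary crossing number it is natural to follow general compact invariant sets. This is done locally in the attractor bifurcation theory of Ma and Wang \cite{MW}, and globally by Ward \cite{Ward}, who obtained continua of bounded solutions from a change of the Conley index.

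We are concerned with the equation
\begin{equation}\label{eq}
u_t+Au=f_\lam(u),\qquad \lam\in\R,
\end{equation}
in a Banach space $X$. Here $A$ is sectorial and has compact resolvent, $E=X^\alpha$ with $0\le\alpha<1$, and $f:E\times\R\to X$ is locally Lipschitz. We suppose that $f_\lam(0)=0$ for all $\lam$, and that the derivative $Df_\lam(u)\in\cL(E,X)$ exists and is continuous in $(u,\lam)$.

Li and Wang \cite{LW} attached to a bifurcation point $(0,\lam_0)$ a branch $\Gamma$, built from the compact invariant sets that do not contain $0$. Their main theorem \cite[Theorem 6.3]{LW} assumes that a nonempty group of eigenvalues crosses the imaginary axis at $\lam_0$, and that $\{0\}$ is an isolated invariant set at $\lam_0$. It concludes that $\Gamma$ is unbounded or reaches the boundary of the region considered, or returns to $(0,\lam_0)$ within the level $\lam=\lam_0$, or meets the trivial branch at another point.

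The proof in \cite{LW} rests on a detailed local theory. The equation and the index are reduced to two families of invariant manifolds, and a bifurcating set is constructed. Its index is shown to be nontrivial by means of isolating blocks, homotopy extension, mapping cones and Poincar\'e--Lefschetz duality. Two separation arguments then give a local branch and the global one. Zhou and Li \cite{ZL} later proved global theorems with fewer alternatives, but for a weaker notion of branch, in which the invariant sets may contain $0$. The two notions differ already for $u_t=-\lam u+u^2$: the branch of \cite{LW} is the line $u=\lam$, while that of \cite{ZL} fills the closed region between this line and $u=0$. For the original branch we know of no proof other than the one in \cite{LW}.

Our purpose is to prove that theorem directly. The main point is that the locally bifurcating set need not be constructed, nor its index computed. If the theorem fails, one separation argument encloses $\Gamma$ in a compact set $\cK$ whose sections $\cK_\lam$, $\lam\ne\lam_0$, have zero index. We then continue the \emph{whole} section $\cK_{\lam_0}$. On either side of $\lam_0$ it splits into an attractor-repeller pair formed by $\{0\}$ and $\cK_\lam$. By exactness, $\{0\}$ has the homology index of $\cK_{\lam_0}$ on both sides, which is false. The only analysis required is one weighted estimate for small complete trajectories. The local results in Sections 3--5 of \cite{LW} are neither used nor reproved.

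Several ingredients are borrowed. Separating a compact branch and continuing it to the empty set is the scheme of \cite{Rab}, adapted to the Conley index in \cite{Ward,LW}. An attractor-repeller pair on the center manifold appears in the proof of \cite[Theorem 4.3]{LW}, and a related formula at the level of Euler characteristics is applied to static bifurcation in \cite{LW2}. The exact sequence goes back to Conley \cite{Con}. The weighted estimate is the Lyapunov--Perron estimate of center manifold theory (see e.g.\ \cite{VI}), used here only as an a priori bound.

Section 2 states the standard facts that we quote. Section 3 describes small complete trajectories, and Section 4 contains the theorem and its proof.

\section{Preliminaries}

\subsection{A separation lemma}

\begin{lemma}[{\cite[Chap.\,I]{Why}}]\label{sep}
Let $\Gamma$ be a connected component of a compact metric space $\cZ$, and let $\cF\subset\cZ$ be a closed set disjoint from $\Gamma$. Then $\cZ$ is the union of two disjoint compact sets $\cK\supset\Gamma$ and $\cK'\supset\cF$.
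\end{lemma}

\subsection{Local semiflows}

The norms of $X$ and $E$ are $\|\cdot\|$ and $\|\cdot\|_\alpha$, and $B_r$ is the closed ball of radius $r$ about $0$ in $E$. Put $\cE=E\times\R$. The $\lam$-section of a set $\cZ\subset\cE$ is $\cZ_\lam=\{x:(x,\lam)\in\cZ\}$.

Equation \eqref{eq} generates a local semiflow $\Phi_\lam$ on $E$, and hence the local semiflow $\tilde\Phi(t)(x,\lam)=(\Phi_\lam(t)x,\lam)$ on $\cE$. A \emph{complete trajectory} is a solution $u$ defined on $\R$; its limit sets at $-\infty$ and $+\infty$ are $\alpha(u)$ and $\omega(u)$. A set is \emph{invariant} if it is a union of orbits of complete trajectories. We write $\Inv_\lam N$ for the largest $\Phi_\lam$-invariant subset of $N$.

As throughout \cite{LW}, $\tilde\Phi$ is taken to be \emph{asymptotically compact}, that is, bounded sets are strongly admissible in the sense of \cite{Ryb}. This follows from the compactness of the resolvent when $f$ is bounded on bounded sets \cite[Chap.\,I, Theorem 4.4]{Ryb}. It implies that the closure of a bounded invariant set of $\tilde\Phi$, or of $\Phi_\lam$, is compact and invariant. In particular, $\Inv_\lam N$ is compact if $N$ is bounded and closed. The limit sets of a bounded complete trajectory are nonempty, compact and invariant.

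\subsection{Conley index}

A bounded closed set $N\subset E$ is an \emph{isolating neighborhood} for $\Phi_\lam$ if $S=\Inv_\lam N$ lies in $\inte N$. Then $S$ is called \emph{isolated}. Its homology Conley index with integer coefficients is denoted by $CH_*(\Phi_\lam,S)$, and is zero if $S=\emptyset$.

Two disjoint compact invariant subsets $M^+,M^-$ of $S$ form an \emph{attractor-repeller pair} $(M^+,M^-)$ if every complete trajectory $u$ in $S$ that lies in neither of them has $\omega(u)\subset M^+$ and $\alpha(u)\subset M^-$. This is equivalent to the definition by attracting neighborhoods \cite[Chap.\,III, Theorems 1.7 and 1.8]{Ryb}.

We use three basic properties of the index.

\begin{enumerate}
\item[(C1)] \emph{Continuation} \cite[Chap.\,I, Sect.\,4 and Theorem 12.2]{Ryb}. An isolating neighborhood $N$ for $\Phi_\mu$ is also one for $\Phi_\lam$ when $\lam$ is near $\mu$, and
$$CH_*(\Phi_\lam,\Inv_\lam N)\cong CH_*(\Phi_\mu,\Inv_\mu N).$$

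\item[(C2)] \emph{Exactness} \cite{FM,CR}. If $(M^+,M^-)$ is an attractor-repeller pair in an isolated invariant set $S$ of $\Phi_\lam$, then $M^\pm$ are isolated, and their indices fit into an exact sequence
$$\cdots\to CH_q(M^+)\to CH_q(S)\to CH_q(M^-)\to CH_{q-1}(M^+)\to\cdots.$$
So if one member of the pair has zero index, the other has the index of $S$.

\item[(C3)] \emph{Hyperbolic equilibria} \cite[Chap.\,I, Sect.\,11 and Chap.\,II, Sect.\,3]{Ryb}. Suppose $A-Df_\lam(0)$ has no spectrum on the imaginary axis and has $k$ eigenvalues with negative real part, counted with algebraic multiplicity. Then $\{0\}$ is isolated, and $CH_q(\Phi_\lam,\{0\})$ is $\mathbb Z$ for $q=k$ and $0$ otherwise.
\end{enumerate}

\section{Small Complete Trajectories}

We place the bifurcation value at $\lam_0=0$ and set $L_\lam=A-Df_\lam(0)$. The spectral hypotheses of \cite{LW}, which are in force from now on, require the following for all $\lam$ near $0$.

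\begin{enumerate}
\item[\bf(H1)] $\sigma(L_\lam)=\sigma^1_\lam\cup\sigma^2_\lam\cup\sigma^3_\lam$, where, for fixed positive numbers $a_1,\dots,a_4$,
$$\re\sigma^1_\lam<-a_1<-a_2\le\re\sigma^2_\lam<a_3<a_4<\re\sigma^3_\lam.$$
\item[\bf(H2)] In the associated spectral decomposition $X=X^1_\lam\oplus X^2_\lam\oplus X^3_\lam$, the first two summands are finite dimensional.
\item[\bf(H3)] $T_\lam X^i_\lam=X^i_0$ for $i=1,2,3$, where $T_\lam$ is a continuous family of bounded invertible operators on $X$.
\item[\bf(H4)] $\re\sigma^2_\lam<0$ for $\lam<0$, and $\re\sigma^2_\lam>0$ for $\lam>0$.
\end{enumerate}

Let $m=\dim X^1_0$. The \emph{crossing number} $n=\dim X^2_0$ is assumed to be at least $1$. By (C3), for small $\lam\neq0$ the index of $\{0\}$ is concentrated in degree $m$ if $\lam>0$, and in degree $m+n$ if $\lam<0$. Thus
\begin{equation}\label{jump}
CH_m(\Phi_\lam,\{0\})\cong\mathbb Z\quad(\lam>0),\qquad CH_m(\Phi_\lam,\{0\})=0\quad(\lam<0).
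\end{equation}

Let $P^i_\lam$ be the spectral projection onto $X^i_\lam$, and write $P_\lam=P^2_\lam$. Then
\begin{equation}\label{proj}
\lim_{\lam\to0}\|P_\lam-P_0\|=0,\qquad \re\sigma^2_0=0.
\end{equation}
Indeed, $L_\lam-L_0\to0$ in $\cL(E,X)$, so the resolvents converge uniformly on small circles about the points of $\sigma^2_0$. For small $\lam$ the Riesz projection given by these circles has rank $n$ and belongs to a part of $\sigma^2_\lam$, so by (H3) it is $P_\lam$. Each circle, however small, encloses a point of $\sigma^2_\lam$ for small $\lam$ of either sign, and (H4) gives the second assertion.

We first show that a small complete trajectory is controlled by a finite-dimensional projection.

\begin{lemma}\label{cone}
There are $r,\ve,\kappa>0$ such that, whenever $|\lam|,|\mu|\le\ve$, every complete trajectory $u$ of $\Phi_\lam$ in $B_r$ satisfies
$$\|u(t)\|_\alpha\le\kappa\|P_\mu u(t)\|,\qquad t\in\R.$$
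\end{lemma}

\begin{proof}
Put $G(t)=e^{-L_0t}P^3_0$ for $t>0$ and $G(t)=-e^{-L_0t}P^1_0$ for $t<0$. Fix $\beta$ with $0<2\beta<\min(a_1,a_4)$. By (H1), \eqref{proj} and the usual semigroup bounds \cite[Sects.\,1.4, 1.5]{Hen}, there is $c>0$ such that, in the norm of $\cL(X,E)$,
$$\|e^{-L_0t}P_0\|\le ce^{\beta|t|/2},\qquad \|G(t)\|\le c|t|^{-\alpha}e^{-2\beta|t|}.$$
We have $u_t+L_0u=g$ with $g=f_\lam(u)-Df_0(0)u$. Apply the variation of constants formula to $P_0u$, $P^3_0u$ and $P^1_0u$ with initial times $0$, $-T$ and $T$, and let $T\to\infty$. Since $u$ is bounded, we get
\begin{equation}\label{voc}
u(t)=e^{-L_0t}P_0u(0)+\int_0^te^{-L_0(t-s)}P_0g(s)\,ds+\int_\R G(t-s)g(s)\,ds.
\end{equation}

Let $c_1=2/\beta+\int_\R|t|^{-\alpha}e^{-\beta|t|}dt$ and $\delta=1/(2c(1+c_1))$. By the continuity of $Df$ and \eqref{proj}, we can choose $r$ and $\ve$ so that
$$\|f_\lam(x)-Df_0(0)x\|\le\delta\|x\|_\alpha,\qquad \|(P_0-P_\mu)x\|\le\delta\|x\|_\alpha$$
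for $x\in B_r$ and $|\lam|,|\mu|\le\ve$. The number $Q=\sup_te^{-\beta|t|}\|u(t)\|_\alpha$ is finite, and $\|g(s)\|\le\delta Qe^{\beta|s|}$. Inserting this in \eqref{voc} gives
$$Q\le c\|P_0u(0)\|+cc_1\delta Q\le c\|P_\mu u(0)\|+\tfrac12Q.$$
Hence $\|u(0)\|_\alpha\le Q\le2c\|P_\mu u(0)\|$, and the same holds for every time translate of $u$.
\end{proof}

It follows that, for $\lam\ne0$, a small trajectory can approach $0$ in only one direction of time.

\begin{lemma}\label{oneway}
Let $r,\ve$ be as in Lemma \ref{cone}, and let $0<|\mu|<\ve$. There is $\rho>0$ with the following property. If $|\lam-\mu|<\rho$, and $u\not\equiv0$ is a complete trajectory of $\Phi_\lam$ in $B_r$ with $\inf_t\|u(t)\|_\alpha<\rho$, then
\begin{align*}
\omega(u)=\{0\}\ \text{ and }\ 0\notin\alpha(u)&\qquad\text{if }\mu>0,\\
\alpha(u)=\{0\}\ \text{ and }\ 0\notin\omega(u)&\qquad\text{if }\mu<0.
\end{align*}
\end{lemma}

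\begin{proof}
In the finite-dimensional space $X^2_\mu$, the function $w=P_\mu u$ solves
$$w'+L_\mu w=h,\qquad h=P_\mu\big(f_\lam(u)-Df_\mu(0)u\big).$$
Let $\mu>0$. By (H4), $X^2_\mu$ has an inner product, with norm $|\cdot|$, such that $\langle L_\mu v,v\rangle\ge2b|v|^2$ for some $b>0$. By Lemma \ref{cone}, $|w(t)|$ and $\|u(t)\|_\alpha$ are comparable for $|\lam|\le\ve$, with constants independent of $u$, $t$ and $\lam$. The continuity of $Df$ therefore gives $\eta\in(0,\ve-|\mu|)$ such that $|h(t)|\le b|w(t)|$ whenever $|w(t)|<\eta$ and $|\lam-\mu|<\eta$. At such times $(|w|^2)'\le-2b|w|^2$. Consequently
\begin{equation}\label{decay}
|w(s)|<\eta\quad\Longrightarrow\quad|w(t)|\le\eta e^{-b(t-s)}\quad\text{for all }t\ge s.
\end{equation}
Take $\rho\le\eta$ so small that $\|x\|_\alpha<\rho$ implies $|P_\mu x|<\eta$. Then \eqref{decay} applies at some time $s$, so $\omega(u)=\{0\}$. If $0\in\alpha(u)$, it applies along a sequence $s\to-\infty$. This forces $w\equiv0$ and hence $u\equiv0$, which was excluded.

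For $\mu<0$, apply the same argument to $w(-t)$ and $-L_\mu$.
\end{proof}

Both lemmas remain true when $r$ and $\ve$ are decreased.

\section{Global Dynamic Bifurcation}

\subsection{The global alternative}

For $\Omega\subset\cE$, let $\sC(\Omega)$ be the closure of the union of all sets $M\times\{\lam\}\subset\Omega$, where $\lam\in\R$ and $M$ is a compact invariant set of $\Phi_\lam$ with $0\notin M$.

\begin{definition}\label{branch}
Let $\Omega\subset\cE$ be a closed neighborhood of $(0,0)$. The bifurcation branch in $\Omega$ is the connected component of $(0,0)$ in $\sC(\Omega)\cup\{(0,0)\}$.
\end{definition}

\begin{theorem}[Li and Wang]\label{main}
Assume (H1)--(H4) with $n\ge1$, and suppose that $\{0\}$ is an isolated invariant set of $\Phi_0$. Let $\Omega\subset\cE$ be a closed neighborhood of $(0,0)$, and let $\Gamma$ be the bifurcation branch in $\Omega$. Then at least one of the following holds:
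\begin{enumerate}
\item[(1)] $\Gamma$ is unbounded or meets $\partial\Omega$;
\item[(2)] $0\in\overline{\Gamma_0\setminus\{0\}}$;
\item[(3)] $(0,\lam_1)\in\Gamma$ for some $\lam_1\ne0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem gives $\Gamma\ne\{(0,0)\}$, so $(0,0)$ belongs to the closed set $\sC(\Omega)$. Hence $\Gamma$ is the component of $(0,0)$ in $\sC(\Omega)$, which is the branch defined in \cite{LW}. There (1) is written as $\Gamma\cap\partial\Omega\ne\emptyset$, with $\infty$ counted as a boundary point of an unbounded $\Omega$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (1)--(3) all fail. Intersect $\Omega$ with a closed ball whose interior contains $\Gamma$. This can only shrink the branch, and (1)--(3) still fail. We may therefore assume that $\Omega$ is bounded. Then $\cZ=\sC(\Omega)\cup\{(0,0)\}$ is compact and invariant under $\tilde\Phi$.

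\medskip
\noindent\emph{Step 1. Separation.}
Take $r,\ve$ from Section 3. Since $\{0\}$ is isolated and (2) fails, we can decrease $r$ so that $\Inv_0B_r=\{0\}$ and $\Gamma_0\cap\partial B_r=\emptyset$. Since $\Gamma$ is compact and (1) and (3) fail, we can then decrease $\ve$ so that $\Gamma$ misses the closed set
$$\cF=\partial\Omega\ \cup\ \big(\partial B_r\times[-\ve,\ve]\big)\ \cup\ \{(0,\lam):|\lam|\ge\ve\}.$$
Lemma \ref{sep} splits $\cZ$ into disjoint compact sets $\cK\supset\Gamma$ and $\cK'\supset\cZ\cap\cF$. An orbit in $\cZ$ that meets $\cK$ is connected and so lies in $\cK$. In particular $\cK$ is invariant. The set $\cO=\Omega\setminus(\cF\cup\cK')$ is open, and $\cO\cap\cZ=\cK$. By the definitions of $\cZ$ and $\cF$, respectively:
\begin{enumerate}
\item[(a)] every compact invariant set of $\Phi_\lam$ in $\cO_\lam\setminus\{0\}$ lies in $\cK_\lam$;
\item[(b)] if $|\lam|\le\ve$, every trajectory in $\cO_\lam$ that meets $B_r$ lies in $B_r$.
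\end{enumerate}
For $\mu\in\R$, let $N$ be the closed $\delta$-neighborhood of $\cK_\mu$ in $E$, which is empty if $\cK_\mu$ is. As $\cK$ is compact and $\cO$ is open, every sufficiently small $\delta>0$ gives
\begin{equation}\label{nbhd}
\cK_\lam\subset\inte N\subset N\subset\cO_\lam\qquad\text{for all $\lam$ near $\mu$}.
\end{equation}

\medskip
\noindent\emph{Step 2. If $\mu\ne0$, then $0\notin\cK_\mu$.}
For $|\mu|\ge\ve$ this holds because $\cK\cap\cF=\emptyset$. Suppose $0<|\mu|<\ve$ and $(0,\mu)\in\cK$. By the definition of $\sC(\Omega)$, there are points $(x,\lam)\in\cO$ arbitrarily close to $(0,\mu)$ such that $x$ lies in a compact invariant set $M$ of $\Phi_\lam$ with $0\notin M$ and $M\times\{\lam\}\subset\cZ$. A complete trajectory in $M$ through $x$ meets $\cK_\lam$ and so lies in $\cK_\lam$. If $(x,\lam)$ is close enough to $(0,\mu)$, this trajectory lies in $B_r$ by (b), and has $\{0\}$ as a limit set by Lemma \ref{oneway}. Hence $0\in M$, a contradiction.

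\medskip
\noindent\emph{Step 3. If $\mu\ne0$, then $CH_*(\Phi_\mu,\cK_\mu)=0$.}
By Step 2 we can choose $N$ in \eqref{nbhd} with $0\notin N$. Then (a) gives $\Inv_\lam N=\cK_\lam$ for $\lam$ near $\mu$. By (C1), $CH_*(\Phi_\lam,\cK_\lam)$ is locally constant on $\R\setminus\{0\}$. It vanishes on both half-lines, since $\cK_\lam=\emptyset$ for large $|\lam|$.

\medskip
\noindent\emph{Step 4. Crossing $\lam=0$.}
Choose $N$ as in \eqref{nbhd} for $\mu=0$, and note that $0\in\cK_0\subset N$. Let $|\lam|$ be small, and let $u\not\equiv0$ be a complete trajectory of $\Phi_\lam$ in $N$ that does not lie in $\cK_\lam$. By (a), the closure of its orbit contains $0$. By (b), $u$ lies in $B_r$.

For $\lam=0$ there is no such $u$, because $\Inv_0B_r=\{0\}$. Thus $\Inv_0N=\cK_0$, and $N$ is an isolating neighborhood for $\Phi_0$.

For $\lam\ne0$, apply Lemma \ref{oneway} with $\mu=\lam$. One limit set of $u$, determined by the sign of $\lam$, is $\{0\}$. The other misses $0$ and so lies in $\cK_\lam$ by (a). Together with Step 2, this says that $\Inv_\lam N$ has the attractor-repeller pair $(\{0\},\cK_\lam)$ if $\lam>0$, and $(\cK_\lam,\{0\})$ if $\lam<0$. In both cases Step 3, (C2) and (C1) yield
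$$CH_*(\Phi_\lam,\{0\})\cong CH_*(\Phi_\lam,\Inv_\lam N)\cong CH_*(\Phi_0,\cK_0).$$
The right-hand side does not depend on the sign of $\lam$. This contradicts \eqref{jump}.
\end{proof}

\subsection{The local branch}

The existence of a local branch, proved separately in \cite[Theorem 6.2]{LW}, is now a special case.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, let $U$ be a closed neighborhood of $0$ in $E$. For every small $\tau>0$, the bifurcation branch in $U\times[-\tau,\tau]$ meets $U\times\{-\tau,\tau\}$.
\end{corollary}

\begin{proof}
Decrease $r$ so that $B_r\subset U$ and $\Inv_0B_r=\{0\}$. Let $\tau<\ve$ be so small that $B_r$ is an isolating neighborhood for all $|\lam|\le\tau$. The branch $\Gamma$ in $B_r\times[-\tau,\tau]$ satisfies $\Gamma_\lam\subset\Inv_\lam B_r$. So it misses $\partial B_r\times[-\tau,\tau]$, and (2) fails. Lemma \ref{oneway} excludes (3), as in Step 2. By Theorem \ref{main}, $\Gamma$ meets $B_r\times\{-\tau,\tau\}$. Finally, $\Gamma$ is contained in the branch in $U\times[-\tau,\tau]$.
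\end{proof}

\end{document}
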